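\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eop}{\ \rule{5pt}{10pt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\textsf{\huge Scattering Diagrams and the Fermionic}}\vspace{2mm}\\
{\textsf{\huge Formula for Kac Polynomials}}\vspace{6mm}\\
{\textsf{\LARGE --- All Dimension Vectors in Rank Two ---}}\vspace{10mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Kac polynomials are the exponents in a product expansion of the generating
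function of rigged configurations. Their coefficients are nonnegative, but
extracting them from this function involves many cancellations.
We give a subtraction-free formula for all Kac polynomials of all generalized
Kronecker quivers, with no condition on the greatest common divisor of the
dimension vector. Its input is the list of walls met by one line segment in a
quantum cluster scattering diagram.
The formula holds for every bipartite quiver and dimension vector satisfying a
non-rigidity condition. The proof writes the fermionic sum as a twisted trace
and moves the segment until all interactions between particles have one sign.
\end{abstract}

\section{Introduction}
This paper concerns the relation between fermionic formulae and the
Kac polynomials of quivers.
A fermionic formula is a sum over rigged configurations, that is, over
collections of strings which carry a color, a length and an integer label
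\cite{KR}. In type $A$ these objects are well understood. In particular,
Sakamoto \cite{Sa} proved that the Kerov--Kirillov--Reshetikhin bijection is
obtained by regarding strings as solitons and reordering them with
combinatorial $R$ matrices.

The same sums make sense for any graph, and outside finite type they contain
deeper information. By Hua's formula \cite{Hua,Moz1}, the generating
function of all rigged configurations is an infinite product. Its exponents are
the coefficients of the polynomials $A_d(q)$ which count absolutely
indecomposable representations of dimension $d$ over $\mathbb{F}_q$.
Kac \cite{Kac} conjectured that these coefficients are nonnegative and that
$A_d(0)$ is a root multiplicity of the Kac--Moody algebra.
Both statements were proved for indivisible $d$ in \cite{CBV}, and in general
in \cite{HLR} and \cite{Ha}, respectively. The proofs are cohomological, and one
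would like a formula which displays the positivity.

The closest result of this kind is due to Mozgovoy \cite{Moz2}.
If every vertex has a loop, all strings attract each other. Hua's sum is then the
Donaldson--Thomas series of a symmetric quiver, and Efimov's theorem \cite{Ef}
applies. At a vertex without loops the strings repel each other, and the
argument fails. For such quivers the covering formula of \cite{FW} reduces the
number $A_d(1)$ to the case of trees. To our knowledge, no subtraction-free
formula for the polynomials $A_d(q)$ has been published, even for the wild
Kronecker quivers. Divisible $d$ is the hard case, since no choice of stability
condition then removes the strictly semistable representations.\vspace{4mm}

Our result is as follows. Let $Q$ have two vertices joined by $r\geq 2$ edges,
and let $d$ be any imaginary root. We attach to $d$ a finite system of
particles. It is read off from a quantum cluster scattering diagram, and all its
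particles attract each other. Two explicit moves fuse the particles until no
interaction is left. Then
\begin{equation}\label{intro}
A_d(q)=\sum_v q^{j_v},
\end{equation}
where $v$ runs over the resulting particles of dimension $d$ and $j_v$ is the
degree of $v$. As $A_d=1$ for real roots and $A_d=0$ for non-roots, this covers
every Kac polynomial in rank two. The particles with $j_v=0$ count the root
multiplicities of the symmetric rank two Kac--Moody algebras.
We prove Eq.(\ref{intro}) for any connected bipartite non-Dynkin quiver under one
hypothesis, the absence of certain rigid modules (Theorem \ref{main}).
We verify the hypothesis for two vertices (Theorem \ref{two}), and for a
class of divisible vectors in every rank (Proposition \ref{bridge}).

The result has two limitations. First, it does not cover all quivers, because the
hypothesis can fail (Remark \ref{fail}). Second, the formula is
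subtraction-free in terms of the multiplicities of the scattering diagram.
These are computed by a finite algorithm and are nonnegative by a theorem of
Davison and Mandel \cite{DM}. We do not give an elementary rule for them.

Several ingredients come from earlier work. Traces of products of quantum
dilogarithms were related to fermionic sums in \cite{CNV,KT}.
The quiver with potential used below is that of \cite{BIRS,HL}.
Our first move is the unlinking of \cite{EKL}, which is iterated in \cite{JKL}.
The second is a limit of the KOH identity \cite{Z}, which is iterated in
\cite{PPS}. The new points are the deformation of Hua's sum into an attractive
one and the non-rigidity theorem that makes this possible.\vspace{4mm}

The paper is organized as follows. Section \ref{sec:pre} recalls Hua's formula
and introduces the modules we need. Section \ref{sec:res} recalls scattering
diagrams, states the results and gives an example. In Section \ref{sec:trace}
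we write Hua's sum as a trace. In Section \ref{sec:att} we deform the trace and
prove that the particles attract. Section \ref{sec:fus} treats the two moves and
finishes the proof of Theorem \ref{main}. Section \ref{sec:proof} is devoted
to the non-rigidity statements.

\section{Preliminaries}\label{sec:pre}
\subsection{Rigged configurations and Kac polynomials}
Let $Q$ be a connected bipartite quiver which is not of Dynkin type. Its vertex
set is $I=I_0\sqcup I_1$, and $r_{ij}=r_{ji}$ is the number of edges between $i$
and $j$. Kac polynomials do not depend on the orientation.
We put $t=q^{-1}$ and $(t)_m=(1-t)\cdots(1-t^m)$.

A configuration $\nu$ is a tuple of partitions $\nu^{(i)}$, $i\in I$. Let
$m^{(i)}_k$ be the number of rows of length $k$ in $\nu^{(i)}$, and put
$|\nu|=(|\nu^{(i)}|)_{i\in I}$ and
\[
c(\nu)=\frac12\sum_{i,j\in I}(2\delta_{ij}-r_{ij})
\sum_{k,l\geq1}\min(k,l)\,m^{(i)}_km^{(j)}_l .
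\]
Give each row an arbitrary rigging in $\Z_{\geq0}$, and weight a rigged
configuration by $c(\nu)$ plus the sum of its riggings. The generating function is
\begin{equation}\label{N}
N(x)=\sum_\nu\frac{t^{c(\nu)}x^{|\nu|}}{\prod_{i,k}(t)_{m^{(i)}_k}} .
\end{equation}

\begin{theorem}[Hua \cite{Hua}; see \cite{Moz1}]
Write $A_d(q)=\sum_j a_{d,j}q^j$. Then
\begin{equation}\label{hua}
N(x)=\prod_{d\neq0}\prod_{j}\prod_{k\geq1}(1-t^{k-j}x^d)^{-a_{d,j}} .\eop
\end{equation}
\end{theorem}
The exponents in such a product are unique, as one sees by induction on $d$.

\subsection{Graded modules}
Consider the pairs $(i,s)\in I\times\Z$ with $s$ even for $i\in I_0$ and $s$ odd
for $i\in I_1$. We call $s$ the position. Let $\Gamma$ be the lattice with basis
$e_{i,s}$ indexed by these pairs. For $\gamma\in\Gamma$ let $|\gamma|\in\Z^I$ be
obtained by forgetting positions, and let $\|\gamma\|$ be the sum of all
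coordinates. For $0\neq\gamma\geq0$ the center of $\gamma$ is
$\sum s\gamma_{i,s}/\|\gamma\|$. Put $\sigma e_{i,s}=e_{i,s+2}$ and
\begin{equation}\label{chi}
\chi(\gamma,\gamma')=\sum_{i,s}\gamma_{i,s}(\gamma'_{i,s}+\gamma'_{i,s+2})
-\sum_{i,j,s}r_{ij}\gamma_{i,s}\gamma'_{j,s+1}.
\end{equation}
It is immediate that
\begin{equation}\label{serre}
\chi(\gamma,\gamma')=\chi(\gamma',\sigma\gamma).
\end{equation}
We put $\langle\gamma,\gamma'\rangle=\chi(\gamma,\gamma')-\chi(\gamma',\gamma)$.

\begin{definition}
A \emph{module} is a finite-dimensional complex vector space
$M=\bigoplus M_{i,s}$ with maps $\varepsilon:M_{i,s+2}\to M_{i,s}$ and,
for each edge $h$ joining $i$ and $j$, maps $f_h:M_{i,s}\to M_{j,s+1}$ in both
directions. They are subject to
\[
\varepsilon f_h=f_h\varepsilon,\qquad
\sum_{h\ni i}f_hf_h=0\ \mbox{ on }M_{i,s}.
\]
A module with $\varepsilon=0$ is called a \emph{$\Pi$-module}. It is a graded
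module over the preprojective algebra. A $\Pi$-module $M$ is \emph{rigid} if
$\Ext^1_\Pi(M,M)=0$, where $\Ext_\Pi$ is taken among graded modules.\eop
\end{definition}
We write $p(M)$, $|M|$, $\chi(M,M')$ for the values on dimension vectors.
For a linear function $p$ on $\Gamma$, a module $M$ is $p$-semistable if $p(M)=0$
and $p(M')\leq0$ for all submodules $M'$. It is $p$-stable if moreover $M\neq0$
and the inequality is strict for $0\neq M'\neq M$. A vector $\theta\in\Z^I$
defines such a function by $\theta(e_{i,s})=\theta_i$.

For $\Pi$-modules, the graded form of Crawley-Boevey's formula
\cite[Lemma 1]{CB} reads
\begin{equation}\label{CB}
\chi(M,M')=\dim\Hom(M,M')-\dim\Ext^1_\Pi(M,M')+\dim\Hom(M',\sigma M),
\end{equation}
where $(\sigma M)_{i,s}=M_{i,s-2}$. Indeed, these three spaces, the last one
dualized, are the cohomology of the complex
\[
\bigoplus\Hom(M_{i,s},M'_{i,s})\to\bigoplus_{h}\Hom(M_{i,s},M'_{j,s+1})\to
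\bigoplus\Hom(M_{i,s},M'_{i,s+2}).
\]

Restrict the positions to a finite interval, called a window. The modules
supported there are the modules over the Jacobian algebra of the potential
$W=\sum(-1)^s\varepsilon f_hf_h$, where the cycle is based at $(i,s)$.
This quiver with potential is the one attached in \cite{BIRS} to a word which
runs alternately through $I_0$ and $I_1$. The word is reduced because the Weyl
group is infinite \cite{Sp}. Hence $W$ is rigid \cite{BIRS}, and so
non-degenerate \cite{DWZ}, and the quiver has a maximal green sequence
(\cite{GLS}; see \cite[Section 5.3]{Ke}).

\section{Scattering diagrams and Kac polynomials}\label{sec:res}
\subsection{The quantum scattering diagram}
Let $y^2=t$. We use the completed quantum torus over $\mathbb{Q}(y)$ with
\[
X^\gamma X^{\gamma'}=y^{\langle\gamma,\gamma'\rangle}X^{\gamma+\gamma'}
\qquad(\gamma,\gamma'\geq0).
\]
For $m\in\Z$ put $\pi(m)=1$ if $m$ is even and $\pi(m)=0$ if $m$ is odd. Define
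\begin{equation}\label{psi}
\Psi_m(X)=\sum_{k\geq0}\frac{t^{\pi(m)\binom k2}\,(y^{m+1}X)^k}{(t)_k}.
\end{equation}
Thus $\Psi_m(X)=\prod_{k\geq0}(1+y^{m+1}t^kX)$ for even $m$, and
$\Psi_m(X)=\prod_{k\geq0}(1-y^{m+1}t^kX)^{-1}$ for odd $m$.

Fix a window. A wall is a cone in a hyperplane
$\gamma^\perp=\{p\mid p(\gamma)=0\}$, together with a series in the monomials
$X^{k\gamma}$. It is incoming if it contains $\langle\,\cdot\,,\gamma\rangle$.
A path which crosses it from $p(\gamma)>0$ to $p(\gamma)<0$ picks up this
series. The opposite crossing gives the inverse, and factors are multiplied from
left to right. Up to equivalence there is a unique collection of walls
$\mathfrak D$ such that the product along a path depends only on its ends, and such that the
incoming walls are the hyperplanes $e_{i,s}^\perp$ with $\Psi_0(X^{e_{i,s}})$
\cite{KS,GHKK,DM}. It is constructed degree by degree.
For example, if $\langle\alpha,\beta\rangle=1$, the pentagon identity
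\[
\Psi_0(X^\beta)\Psi_0(X^\alpha)=\Psi_0(X^\alpha)\Psi_0(X^{\alpha+\beta})\Psi_0(X^\beta)
\]
produces a wall on the half of $(\alpha+\beta)^\perp$ where $p(\alpha)\leq0$.
This fixes our sign conventions. We need two known results.

\begin{theorem}\label{known}
$(1)$ (Davison--Mandel \cite{DM}.)
At a generic point $p$ of $\gamma_0^\perp$, with $\gamma_0$ primitive, the series
of $\mathfrak D$ is a product of factors $\Psi_m(X^{k\gamma_0})$ with
nonnegative multiplicities. For each $k$ there are finitely many factors, and their
multiplicities are invariant under $m\mapsto-m$.
The limit $y\to1$ is the cluster scattering diagram of \cite{GHKK}.

$(2)$ (Qin \cite{Qin}, Mou \cite{Mou}.)
For a quiver with a non-degenerate potential and a green-to-red sequence, the
cluster scattering diagram is equivalent to Bridgeland's stability scattering
diagram \cite{Br}. The wall function of the latter at $p$ is determined, degree
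by degree, by the category of $p$-semistable modules.\eop
\end{theorem}

\begin{lemma}\label{walls}
Let $p$ be a generic point of a hyperplane.

$(1)$ If $\Psi_m(X^\gamma)$ occurs at $p$, there is a $p$-stable module of
dimension $c\gamma$ with $0<c\leq1$. In particular the support of $\gamma$ is
connected.

$(2)$ If the $p$-semistable modules are the direct sums of copies of one stable
module of primitive dimension $\gamma$, the series at $p$ is $\Psi_0(X^\gamma)$.

$(3)$ If $\Psi_m(X^\gamma)$ occurs, then $m+\chi(\gamma,\gamma)$ is odd.
\end{lemma}
{\bf Proof.}
The factor $\Psi_m(X^{k\gamma_0})$ has classical limit $(1+z^{k\gamma_0})^k$ or
$(1-z^{k\gamma_0})^{-k}$, so different factors cannot cancel in the limit.
If $\Psi_m(X^\gamma)$ occurs, the classical function is therefore nontrivial in a degree at most
$\gamma$. By Theorem \ref{known}(2) there is a semistable module of dimension at
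most $\gamma$, and any stable factor of it proves (1).
In the situation of (2) the classical function is $1+z^\gamma$. So there is
exactly one factor, and $m=0$ by symmetry.

For (3), consider the automorphism $y\mapsto-y$,
$X^\gamma\mapsto(-1)^{\chi(\gamma,\gamma)}X^\gamma$. It fixes
$\Psi_m(X^\gamma)$ whenever $m+\chi(\gamma,\gamma)$ is odd. Hence it fixes the
incoming walls and, by uniqueness, all of $\mathfrak D$. Suppose that factors of
the wrong parity occur at $p$. In their lowest degree $\gamma$ they
contribute a nonzero term $\sum y^{m+1}X^\gamma/(1-t)$ which changes sign. This is a
contradiction.\eop\vspace{4mm}

From now on we fix a dimension vector $d=nd_0$, with $d_0$ indivisible, and put
$D=\sum_id_i$. We set $X^\gamma=0$ unless $|\gamma|\leq d$, and $x^{d'}=0$ unless
$d'\leq d$. Lemma \ref{walls} remains valid in this truncated sense.

Consider the functions $p$ with $|p(e_{i,s})-s|\leq B$ for all $(i,s)$.
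If $p(\gamma)=0$, the center of $\gamma$ lies in $[-B,B]$. If $\gamma$ also
carries a wall, it is supported within distance $2D$ of its center, by Lemma
\ref{walls}(1). So this convex set meets only finitely many walls, and all of them
are supported in one window. Enlarging the window does not change them: by uniqueness,
setting the new variables equal to zero gives back the old diagram.
Thus, for $p,p'$ off the walls with $p(e_{i,s})-s$ and $p'(e_{i,s})-s$ bounded, we have a well-defined path
product $g(p,p')$. It satisfies
\begin{equation}\label{cocycle}
g(p,p')g(p',p'')=g(p,p''),\qquad \sigma g(p,p')=g(\sigma p,\sigma p'),
\end{equation}
where $\sigma X^\gamma=X^{\sigma\gamma}$ and $\sigma p=p\circ\sigma^{-1}$.

\subsection{Formulation of the main result}
\begin{definition}\label{system}
A \emph{particle system} is a finite set $V$ with sizes $\ell_v\in\{1,\dots,n\}$,
degrees $j_v\in\Z$, and a symmetric integer matrix $(K_{uv})$ with even diagonal.
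It is \emph{attractive} if all $K_{uv}\geq0$. For an attractive system we have
two moves. The right-hand sides below refer to the values before the move.
\begin{quotation}
\noindent{\bf Move 1.} If $u\neq v$ and $K_{uv}\geq1$, decrease $K_{uv}$ by 1 and
add a particle $w$ with
\begin{gather*}
\ell_w=\ell_u+\ell_v,\qquad j_w=j_u+j_v+K_{uv}-1,\\
K_{wz}=K_{uz}+K_{vz}\ \ (z\in V),\qquad K_{ww}=K_{uu}+2K_{uv}+K_{vv}.
\end{gather*}
{\bf Move 2.} If $K_{vv}\geq2$, replace $v$ by particles $v_1,v_2,\dots$ with
\begin{gather*}
\ell_{v_k}=k\ell_v,\qquad j_{v_k}=1+k(j_v-1)+\tbinom k2K_{vv},\\
K_{v_kz}=kK_{vz}\ \ (z\neq v),\qquad K_{v_kv_l}=klK_{vv}-2\min(k,l).
\end{gather*}
\end{quotation}
Particles of size greater than $n$ are discarded. Both moves give attractive
systems again. For $\ell=2,3,\dots,n$ in turn, apply them to the pairs $u,v$
(possibly equal) with $\ell_u+\ell_v=\ell$, until all these pairs have
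$K_{uv}=0$. We call the result a \emph{fusion} of $V$.\eop
\end{definition}

Choose $\theta\in\Z^I$ with $\theta(d)=0$, such that $\theta(d')\neq0$ for all
$0\leq d'\leq d$ not proportional to $d$. Choose an irrational $\eta\in(0,1)$.
For an integer $L\geq0$ define
\begin{equation}\label{pL}
p^L(e_{i,s})=s+\eta+L\theta_i .
\end{equation}
This point lies on no wall, and $\sigma p^L=p^L-2\|\cdot\|$.
Take a sufficiently small generic linear function $\delta$. The segment
\begin{equation}\label{segment}
p^L_\lambda=p^L+\delta-\lambda\|\cdot\|\qquad(0\leq\lambda\leq2)
\end{equation}
meets the hyperplanes one at a time, always from the positive side.
Hence $g(p^L,\sigma p^L)$ is an ordered product of factors $\Psi_m(X^\gamma)$.

\begin{definition}
Take $L=10D^3$. Let $V(d)$ be the ordered list of those factors
$\Psi_{m_v}(X^{\gamma_v})$ of this product for which $\theta(\gamma_v)=0$.
A repeated factor is listed as often as it occurs. Define
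\[
|\gamma_v|=\ell_vd_0,\qquad j_v=\tfrac12\bigl(1-m_v-\chi(\gamma_v,\gamma_v)\bigr),
\]
\[
K_{uv}=K_{vu}=-\chi(\gamma_u,\gamma_v)\ \ (u\mbox{ before }v),\qquad
K_{vv}=-\chi(\gamma_v,\gamma_v)-\pi(m_v).
\]
If $\ell_u+\ell_v>n$, we put $K_{uv}=0$ instead; this includes the case $u=v$.
By Lemma \ref{walls}(3), $V(d)$ is a particle system.\eop
\end{definition}

We say that $(d,\theta)$ is \emph{flexible} if there is no rigid $\theta$-stable
$\Pi$-module $M$ with $2|M|\leq d$. Our main results are the following.

\begin{theorem}\label{main}
Suppose that $(d,\theta)$ is flexible. Then $V(d)$ is attractive, and
\begin{equation}\label{formula}
A_d(q)=\sum_v q^{j_v},
\end{equation}
where $v$ runs over the particles of size $n$ in any fusion of $V(d)$.\eop
\end{theorem}

\begin{theorem}\label{two}
Let $Q$ have two vertices $0\in I_0$ and $1\in I_1$ joined by $r\geq2$ edges.
Let $d=(a,b)$ be an imaginary root, that is, $a^2+b^2\leq rab$, and put
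$\theta=(b,-a)$. Then no $\theta$-stable $\Pi$-module is rigid.
Consequently Eq.(\ref{formula}) holds for every imaginary root $d$.\eop
\end{theorem}

\begin{proposition}\label{bridge}
Suppose that deleting all edges between $i$ and $j$ disconnects $Q$, and that
$0<d_id_j<4r_{ij}$. Then $(d,\theta)$ is flexible, so Eq.(\ref{formula})
holds.\eop
\end{proposition}

\begin{example}
Let $r=3$, $d=(2,2)$ and $\eta<1/2$. We write $e_s$ for $e_{i,s}$.
The system $V(d)$ is as follows; the third column is the moduli space of
semistable modules.
\[
\begin{array}{c|c|c|c|c}
\gamma&\chi(\gamma,\gamma)&\mbox{moduli}&m&j\\\hline
e_0+e_1&-1&\mathbb{P}^2&0,\pm2&0,1,2\\
2e_0+2e_1&-4&\mathbb{P}^5&\pm1,\pm3,\pm5&0,1,\dots,5\\
e_0+e_1+e_2+e_3&-3&\mathbb{P}^2&0,\pm2&1,2,3
\end{array}
\]
The three particles of size 1 have $K_{vv}=0$, and $K_{uv}=1$ for $u\neq v$.
Move 1 applies three times and creates particles of size 2 and degrees $1,2,3$.
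Therefore
\[
A_{(2,2)}=(1+q+\dots+q^5)+2(q+q^2+q^3)=q^5+q^4+3q^3+3q^2+3q+1,
\]
in agreement with Eq.(\ref{hua}).\eop
\end{example}

\section{The fermionic sum as a trace}\label{sec:trace}
Define a linear map $T$ from the quantum torus to series in $x$ by
$T(X^\gamma)=y^{\chi(\gamma,\gamma)}x^{|\gamma|}$. Then
\begin{equation}\label{Tprod}
T(X^{\gamma_1}\cdots X^{\gamma_k})=\prod_aT(X^{\gamma_a})
\prod_{a<b}t^{\chi(\gamma_a,\gamma_b)} .
\end{equation}

\begin{lemma}\label{invariance}
The series $T(g(p,\sigma p))$ does not depend on $p$.
\end{lemma}
{\bf Proof.}
Eqs.(\ref{serre}) and (\ref{Tprod}) give $T(FG)=T(G\,\sigma(F))$ for all $F,G$.
Put $h=g(p,p')$. By Eq.(\ref{cocycle}),
$g(p',\sigma p')=h^{-1}g(p,\sigma p)\,\sigma(h)$. Now apply the identity with
$F=h^{-1}$.\eop\vspace{4mm}

A \emph{string} of color $i$ and length $k$ is the module of dimension
$e_{i,s}+e_{i,s+2}+\dots+e_{i,s+2k-2}$ on which $\varepsilon$ is a single Jordan
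block and all $f_h$ vanish. For each $(i,k)$ exactly one string has center
0 or 1.

\begin{proposition}\label{huatrace}
We have $T(g(p^0,\sigma p^0))=N(x)$.
\end{proposition}
{\bf Proof.}
We first find the semistable modules along the segment (\ref{segment}) with $L=0$.
Let $M$ be $p^0_\lambda$-semistable with $|M|\leq d$. Since $\delta$ is small, no
submodule of $M$ has a larger center than $M$.
Decompose $M$ into Jordan blocks for $\varepsilon$, and let $M'$ be the sum of the
blocks of maximal center.

Passing to a quotient of a block does not decrease
its center, and passing to a submodule does not increase it. So a nonzero
$\varepsilon$-linear map which raises positions by 1 can only send a block to
blocks of strictly larger center. Hence $f_h(M')=0$ for all $h$, and $M'$ is a
submodule. Semistability forces $M'=M$. Thus $M$ is a direct sum of strings.
Since $\delta$ is generic, they are copies of a single string.

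Conversely, a string is stable when the segment crosses its hyperplane, and such a
crossing occurs exactly when its center is 0 or 1. By Lemma \ref{walls},
$g(p^0,\sigma p^0)$ is the product of $\Psi_0(X^\gamma)$ over these strings,
with center 0 before center 1.

Let $\gamma$ and $\gamma'$ be two different strings of the product, in this order.
Let their colors be $i,j$, their lengths $k,l$, and their centers $c,c'$, so that $c'-c\in\{0,1\}$.
Suppose that two strings occupy positions of the same parity. Then they share $\min(k,l)$ positions
as soon as their centers differ by at most $|k-l|$.
If $i=j$, then $k\neq l$ and $c'-c\equiv k-l \pmod 2$. So both $|c'-c|$ and
$|c'-c-2|$ are at most $|k-l|$. If $r_{ij}>0$, then $c'-c-1\equiv k-l\pmod 2$, so
$|c'-c-1|\leq|k-l|$. By Eq.(\ref{chi}) we obtain
\[
\chi(\gamma,\gamma')=(2\delta_{ij}-r_{ij})\min(k,l),\qquad
\chi(\gamma,\gamma)=2k-1 .
\]
The term $X^{m\gamma}$ of $\Psi_0(X^\gamma)$ has coefficient $y^{m^2}/(t)_m$,
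so it contributes $t^{km^2}x^{m|\gamma|}/(t)_m$. Eq.(\ref{Tprod}) now gives
exactly the sum (\ref{N}).\eop

\section{Separation of slopes and attraction}\label{sec:att}
In this section $L=10D^3$. The slope of $0\neq\gamma\geq0$ is
$\theta(\gamma)/\|\gamma\|$. For a particle system $V$ define
\begin{equation}\label{Z}
Z(V)=\sum_{(k_v)\geq0}\ \prod_v
\frac{(t^{1-j_v}x^{\ell_vd_0})^{k_v}\,t^{-K_{vv}\binom{k_v}2}}{(t)_{k_v}}
\prod_{\{u,v\},\,u\neq v}t^{-K_{uv}k_uk_v}.
\end{equation}
Because of the truncation, $Z(V)$ does not depend on the entries $K_{uv}$ with
$\ell_u+\ell_v>n$.

\begin{proposition}\label{ray}
We have
\[
Z(V(d))=\prod_{\ell=1}^n\prod_j\prod_{k\geq1}
(1-t^{k-j}x^{\ell d_0})^{-a_{\ell d_0,j}} .
\]
\end{proposition}
{\bf Proof.}
By Lemma \ref{invariance} and Proposition \ref{huatrace},
$N(x)=T(g(p^L,\sigma p^L))$.
Suppose that a factor $\Psi_m(X^\gamma)$ of slope $\mu$ is met at time $\lambda$.
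Then the center of $\gamma$ is $\lambda-\eta-L\mu$, up to a small error from $\delta$.
Two different slopes differ by at least $D^{-2}$, so the corresponding centers differ by
more than $10D-3$. Each support lies within distance $2D$ of its center.
Hence factors of different slopes have supports at distance greater than 2,
and $\chi$ vanishes on them in both orders.

Let $g_\mu$ be the ordered product of the factors of slope $\mu$. By
Eq.(\ref{Tprod}) we get $N(x)=\prod_\mu T(g_\mu)$. The series $T(g_\mu)$ involves
only monomials $x^{d'}$ of slope $\mu$. By uniqueness of the product expansion,
$T(g_0)$ is the part of the product (\ref{hua}) with slope zero. By the choice of
$\theta$, this is the right-hand side of the proposition.

It remains to compute $T(g_0)$. Put $\chi_v=\chi(\gamma_v,\gamma_v)$. By
Eq.(\ref{psi}), the $k$th term of the factor $v$ contributes
\[
\frac{t^{\pi(m_v)\binom k2}\,y^{(m_v+1)k+\chi_vk^2}\,x^{k\ell_vd_0}}{(t)_k}
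=\frac{(t^{1-j_v}x^{\ell_vd_0})^k\,t^{(\pi(m_v)+\chi_v)\binom k2}}{(t)_k}.
\]
The cross terms are given by Eq.(\ref{Tprod}). Thus $T(g_0)=Z(V(d))$.\eop

\begin{proposition}\label{attractive}
If $(d,\theta)$ is flexible, then $V(d)$ is attractive.
\end{proposition}
{\bf Proof.}
Let $v\in V(d)$. By Lemma \ref{walls}(1) there is a $p^L_\lambda$-stable module
$M_v$ of dimension $c\gamma_v$ with $0<c\leq1$. Its slope is zero, so its
positions satisfy $|s|\leq2D+3$. For a submodule $M'$ we therefore have
\[
0\geq p^L_\lambda(M')\geq L\theta(M')-D(2D+6).
\]
As $\theta(M')$ is an integer and $L>D(2D+6)$, we get $\theta(M')\leq0$.
So $M_v$ is $\theta$-semistable and has a filtration with $\theta$-stable
quotients. On such a quotient $S$, the map $\varepsilon$ is a homomorphism
$S\to\sigma S$ between non-isomorphic stable modules. Hence it vanishes, and
$S$ is a $\Pi$-module.

Now let $\ell_u+\ell_v\leq n$, where $u=v$ is allowed. Let $S$ and $S'$ be stable
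factors of $M_u$ and $M_v$. If $S'$ is isomorphic neither to $S$ nor to
$\sigma S$, both $\Hom$ spaces in Eq.(\ref{CB}) vanish, and $\chi(S,S')\leq0$.
Otherwise $2|S|=|S|+|S'|\leq d$, so $S$ is not rigid. Then Eqs.(\ref{serre}) and
(\ref{CB}) give
\[
\chi(S,S')=\chi(S,S)=1-\dim\Ext^1_\Pi(S,S)\leq0 .
\]
Summing over the factors, we obtain $\chi(\gamma_u,\gamma_v)\leq0$.
Thus $K_{uv}\geq0$ for $u\neq v$. For $u=v$ we get $K_{vv}\geq-1$, and
$K_{vv}$ is even.\eop

\section{Fusion of particles}\label{sec:fus}
\begin{lemma}\label{moves}
Moves 1 and 2 do not change $Z(V)$.
\end{lemma}
{\bf Proof.}
For Move 1 we use the following form of the $q$-Vandermonde identity:
\[
\frac1{(t)_{k_u}(t)_{k_v}}=\sum_{a+c=k_u,\ b+c=k_v}
\frac{t^{ab}}{(t)_a(t)_b(t)_c}.
\]
Take $a,b,c$ as the new occupation numbers of $u,v,w$, and substitute
\[
\tbinom{a+c}2=\tbinom a2+ac+\tbinom c2,\qquad
(a+c)(b+c)=ab+ac+bc+2\tbinom c2+c
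\]
in Eq.(\ref{Z}). The factor $t^{ab}$ decreases $K_{uv}$ by 1. The terms linear
in $c$ give $1-j_w=(1-j_u)+(1-j_v)-K_{uv}$. The quadratic terms give the stated
values of $K_{wz}$ and $K_{ww}$.

For Move 2 we use Hall's identity \cite[Chapter III]{Mac}, which is the case of
Eq.(\ref{hua}) with a single vertex and no edges:
\[
\frac1{(t)_{k_v}}=\sum_{\sum km_k=k_v}
\frac{t^{\sum_k2k\binom{m_k}2+\sum_{k<l}2km_km_l}}{\prod_k(t)_{m_k}} .
\]
Take $m_k$ as the occupation number of $v_k$, and substitute
\[
\tbinom{k_v}2=\sum_k\Bigl(k^2\tbinom{m_k}2+\tbinom k2m_k\Bigr)
+\sum_{k<l}kl\,m_km_l .
\]
This gives $1-j_{v_k}=k(1-j_v)-\binom k2K_{vv}$ and the stated values of $K$.\eop
\vspace{4mm}

\noindent
{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{attractive}, $V(d)$ is attractive.
We check that the fusion procedure ends. In Move 2 we identify $v_1$ with $v$.
A move at stage $\ell$ decreases one entry $K_{uv}$ with $\ell_u+\ell_v=\ell$ and
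leaves all other old entries unchanged. It creates finitely many particles, each of
size at least $\ell$, so every new pair has total size greater than $\ell$.
Hence each stage is finite and does not disturb the earlier ones.

Let $V'$ be a fusion of $V(d)$. It has $K_{uv}=0$ whenever $\ell_u+\ell_v\leq n$.
By Lemma \ref{moves} and Euler's identity,
\[
Z(V(d))=Z(V')=\prod_{v\in V'}\prod_{k\geq1}(1-t^{k-j_v}x^{\ell_vd_0})^{-1}.
\]
Comparing with Proposition \ref{ray}, we see that $a_{d,j}$ is the number of
$v\in V'$ with $\ell_v=n$ and $j_v=j$.\eop

\section{Proofs of Theorem \ref{two} and Proposition \ref{bridge}}\label{sec:proof}
We prove Theorem \ref{two} in four steps. Let $M$ be a $\theta$-stable
$\Pi$-module, and assume that it is rigid. We orient all edges from 0 to 1, and
``representation'' means a representation of this Kronecker quiver.
We use the following standard facts \cite{ARS}.
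Every representation is a direct sum of a preprojective, a regular and a
preinjective part. There are no nonzero maps from a later to an earlier class in
this list. The Coxeter functors $\tau^{\pm}$ preserve each class, and they are
mutually inverse exact equivalences on the regular class.
The preprojective and preinjective indecomposables are exactly those whose
dimension vectors are real roots.\vspace{4mm}

\noindent
{\bf Step 1:} We show that $M$ is built from regular representations.
Let $R_k$ be the representation $(M_{0,2k}\to M_{1,2k+1})$. By the preprojective
relations, the remaining maps of $M$ are equivalent to homomorphisms
\[
\varphi_k:\tau^-R_k\to R_{k+1}.
\]
This identifies $\Pi$-modules with such chains \cite{Ri}.

A preinjective indecomposable has dimension $(x_0,x_1)$ with $x_0>x_1$ and
$x_0^2+x_1^2>rx_0x_1$. Since $a^2+b^2\leq rab$, this implies $bx_0>ax_1$.
So $\theta$ is positive on nonzero preinjectives. Similarly it is negative on
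nonzero preprojectives.

The preinjective parts of the $R_k$ are preserved by the $\varphi_k$, so they
form a submodule of $M$. By stability this submodule is zero.
Then the regular parts form a submodule. If the quotient by it were nonzero,
$\theta$ would be negative on the quotient and positive on the submodule. Hence every
$R_k$ is regular.

After a shift, we may assume that $R_0\neq0$ and that $R_k=0$ for $k<0$.
Put $Y_k=\tau^kR_k$. We obtain a chain of regular representations
\[
Y=(Y_0\to Y_1\to\dots\to Y_e).
\]
From now on we work in the abelian category of all chains of representations of
this length. Extensions of regular representations are regular, and $\tau$ is an
exact equivalence on them. So self-extensions of $Y$ correspond to those of $M$,
and $\Ext^1(Y,Y)=0$.\vspace{4mm}

\noindent
{\bf Step 2:} We need two homological lemmas. The second is a form of Mukai's lemma.

\begin{lemma}\label{ext2}
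If all maps of a chain $A$ are surjective, then $\Ext^2(C,A)=0$ for every chain
$C$.
\end{lemma}
{\bf Proof.}
Representations of a quiver have no $\Ext^2$. So the standard long exact sequence
for chains identifies $\Ext^2(C,A)$ with the cokernel of
\[
\bigoplus_{k\leq e}\Ext^1(C_k,A_k)\to\bigoplus_{k<e}\Ext^1(C_k,A_{k+1}),\qquad
(\xi_k)\mapsto(\alpha_k\xi_k-\xi_{k+1}\beta_k),
\]
where $\alpha_k$ and $\beta_k$ are the maps of $A$ and $C$. For the same reason,
composition with the surjection $\alpha_k$ is surjective on $\Ext^1$.
A preimage of any element is therefore found by descending induction on $k$.\eop

\begin{lemma}\label{mukai}
Let $0\to A\to B\to C\to0$ be exact, with $\Hom(A,C)=0$, $\Ext^2(C,A)=0$ and
$\Ext^1(B,B)=0$. Then $\Ext^1(A,A)=\Ext^1(C,C)=0$.
\end{lemma}
{\bf Proof.}
The map $\Ext^1(B,A)\to\Ext^1(A,A)$ is surjective, and
$\Ext^1(A,A)\to\Ext^1(A,B)$ is injective. Their composite factors through
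$\Ext^1(B,B)=0$. The same argument applies to
$\Ext^1(C,B)\to\Ext^1(C,C)\to\Ext^1(B,C)$.\eop\vspace{4mm}

\noindent
{\bf Step 3:} We extract a representation without self-extensions from $Y$.
Let $S\subset Y$ be the subchain generated by $Y_0$, so that $S_k$ is the image
of $Y_0\to Y_k$. All maps of $S$ are surjective. Also $\Hom(S,Y/S)=0$, because
$(Y/S)_0=0$. Lemmas \ref{ext2} and \ref{mukai} give $\Ext^1(S,S)=0$.

Let $l$ be the last index with $S_l\neq0$, and put $U=S_l$. Let $C$ be the chain
which equals $U$ in the places $0,\dots,l$, with identity maps, and is zero afterwards.
There is a surjection $S\to C$; call its kernel $A$. All maps of $A$ are
surjective, and $A_k=0$ for $k\geq l$. Since $A_l=0$ and the maps
$C_k\to C_l$ are isomorphisms for $k\leq l$, we have $\Hom(A,C)=0$.
The two lemmas now give $\Ext^1(C,C)=0$. A nonsplit self-extension of $U$ would
yield one of $C$. Hence $\Ext^1(U,U)=0$.\vspace{4mm}

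\noindent
{\bf Step 4:}
The nonzero representation $U$ is a quotient of the regular representation $Y_0$,
so it has no preprojective summand. It is a subrepresentation of the regular
representation $Y_l$, so it has no preinjective summand.
Let $U'$ be an indecomposable summand of $U$. It is regular, so its dimension
vector $(x_0,x_1)$ is an imaginary root. Thus
\[
\dim\Hom(U',U')-\dim\Ext^1(U',U')=x_0^2+x_1^2-rx_0x_1\leq0 ,
\]
and $\Ext^1(U,U)\neq0$. This contradicts Step 3 and proves
Theorem \ref{two}.\eop\vspace{4mm}

\noindent
{\bf Proof of Proposition \ref{bridge}.}
Let $M$ be rigid and $\theta$-stable with $2|M|\leq d$. Then $|M|$ is
proportional to $d$, so $M$ is nonzero at both $i$ and $j$. Since $M$ is
indecomposable, some map between these two vertices is nonzero. By symmetry we may assume that it goes
from $i$ to $j$.

The group $GL(r_{ij})$ acts on the variety of $\Pi$-modules of a given dimension.
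It acts linearly on the maps from $i$ to $j$ and by the dual representation on the maps
from $j$ to $i$. It preserves rigidity, and the isomorphism class of a rigid
module is open. As the group is connected, it fixes the isomorphism class of $M$.
Hence the kernel of the linear map
\[
\mathbb{C}^{r_{ij}}\to\Hom\Bigl(\bigoplus_sM_{i,s},\bigoplus_sM_{j,s}\Bigr),
\qquad h\mapsto f_h,
\]
is $GL(r_{ij})$-invariant. The map is nonzero, so it is injective.
Thus $r_{ij}\leq|M|_i|M|_j\leq d_id_j/4$, a contradiction.\eop

\begin{remark}\label{fail}
Flexibility does not always hold. Let $Q$ be of type $\widetilde D_4$, and let $d$ be twice
the minimal imaginary root $d_0$. The scaling action on the minimal resolution of the
$D_4$ singularity has isolated fixed points, and these give rigid stable
$\Pi$-modules $M$ with $|M|=d_0$. The corresponding particles have $K_{vv}=-2$, the
repulsion of two identical strings of length one in Eq.(\ref{N}).
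Propositions \ref{huatrace} and \ref{ray} still hold, but Move 2 is not available.
By Proposition \ref{attractive}, rigid stable modules are the only source of
negative interactions. We do not know how to remove them in general.\eop
\end{remark}

\begin{thebibliography}{GHKK}
\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. Smal\o, Representation Theory of Artin Algebras, Cambridge Univ. Press, 1995.
\bibitem[Br]{Br} T. Bridgeland, Scattering diagrams, Hall algebras and stability conditions, Algebr. Geom. 4 (2017).
\bibitem[BIRS]{BIRS} A. Buan, O. Iyama, I. Reiten, D. Smith, Mutation of cluster-tilting objects and potentials, arXiv:0804.3813.
\bibitem[CNV]{CNV} S. Cecotti, A. Neitzke, C. Vafa, R-twisting and 4d/2d correspondences, arXiv:1006.3435.
\bibitem[CB]{CB} W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, Amer. J. Math. 122 (2000).
\bibitem[CBV]{CBV} W. Crawley-Boevey, M. Van den Bergh, Absolutely indecomposable representations and Kac--Moody Lie algebras, Invent. Math. 155 (2004).
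\bibitem[DM]{DM} B. Davison, T. Mandel, Strong positivity for quantum theta bases of quantum cluster algebras, arXiv:1910.12915.
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, Quivers with potentials and their representations I, Selecta Math. 14 (2008).
\bibitem[Ef]{Ef} A. Efimov, Cohomological Hall algebra of a symmetric quiver, Compos. Math. 148 (2012).
\bibitem[EKL]{EKL} T. Ekholm, P. Kucharski, P. Longhi, Multi-cover skeins, quivers, and 3d $\mathcal N=2$ dualities, JHEP (2020).
\bibitem[FW]{FW} H. Franzen, T. Weist, The value of the Kac polynomial at one, arXiv:1608.03419.
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, Kac--Moody groups and cluster algebras, Adv. Math. 228 (2011).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, Canonical bases for cluster algebras, J. Amer. Math. Soc. 31 (2018).
\bibitem[Ha]{Ha} T. Hausel, Kac's conjecture from Nakajima quiver varieties, arXiv:0811.1569.
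\bibitem[HLR]{HLR} T. Hausel, E. Letellier, F. Rodriguez-Villegas, Positivity for Kac polynomials and DT-invariants of quivers, Ann. of Math. 177 (2013).
\bibitem[HL]{HL} D. Hernandez, B. Leclerc, A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules, J. Eur. Math. Soc. 18 (2016).
\bibitem[Hua]{Hua} J. Hua, Counting representations of quivers over finite fields, J. Algebra 226 (2000).
\bibitem[JKL]{JKL} J. Jankowski, P. Kucharski, H. Larragu\'ivel, D. Noshchenko, P. Su{\l}kowski, Quiver diagonalization and open BPS states, Comm. Math. Phys. (2023).
\bibitem[Kac]{Kac} V. Kac, Root systems, representations of quivers and invariant theory, Lecture Notes in Math. 996 (1983).
\bibitem[KT]{KT} A. Kato, Y. Terashima, Quantum dilogarithms and partition $q$-series, arXiv:1408.0444.
\bibitem[Ke]{Ke} B. Keller, Quiver mutation and combinatorial DT-invariants, arXiv:1709.03143.
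\bibitem[KR]{KR} A. N. Kirillov, N. Yu. Reshetikhin, The Bethe ansatz and the combinatorics of Young tableaux, J. Soviet Math. 41 (1988).
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.
\bibitem[Mac]{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[Mou]{Mou} L. Mou, Scattering diagrams of quivers with potentials and mutations, arXiv:1910.13714.
\bibitem[Moz1]{Moz1} S. Mozgovoy, Fermionic forms and quiver varieties, preprint, 2006.
\bibitem[Moz2]{Moz2} S. Mozgovoy, Motivic Donaldson--Thomas invariants and Kac conjecture, arXiv:1103.2100.
\bibitem[PPS]{PPS} I. Pak, G. Panova, J. Swanson, A combinatorial interpretation for certain plethysm and Kronecker coefficients, preprint, 2025.
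\bibitem[Qin]{Qin} F. Qin, Bases for upper cluster algebras and tropical points, arXiv:1902.09507.
\bibitem[Ri]{Ri} C. M. Ringel, The preprojective algebra of a quiver, in Algebras and Modules II, CMS Conf. Proc. 24 (1998).
\bibitem[Sa]{Sa} R. Sakamoto, Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection II, J. Algebraic Combin. 27 (2008).
\bibitem[Sp]{Sp} D. Speyer, Powers of Coxeter elements in infinite groups are reduced, arXiv:0710.3188.
\bibitem[Z]{Z} D. Zeilberger, Kathy O'Hara's constructive proof of the unimodality of the Gaussian polynomials, Amer. Math. Monthly 96 (1989).
\end{thebibliography}

\end{document}
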